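\documentclass[cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\ddF}{d_{\mathrm{dF}}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\crv}{curve}
\DeclareMathOperator{\med}{med}

\title{Fréchet Distance Beyond the Factor Three}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Fréchet Distance Beyond the Factor Three}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
For curves with $n\ge m$ vertices, Blank approximates the Fréchet distance within a factor of $3+\eps$ in $\tOh(n+m^2)$ time, which is near-linear for $m\le\sqrt n$. We prove that no algorithm working from distances alone can extend this range: every factor below $5$ requires $\Omega(n\,(m/\sqrt n)^{1/4})$ queries. The bound is unconditional, allows randomization, and holds for the discrete and the continuous distance. For the discrete distance in fixed dimension, we show that every $\alpha$-approximate decider for the balanced case yields an $(\alpha+2+\eps)$-approximation for the imbalanced case. This gives the factor $5+\eps$ in $\tOh(n+m^{5/3})$ time, where the factor $7$ was known.

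The lower bound uses a gadget that selects one of $D$ options, preserves any constant gap $\alpha$, and has size $D^{\Oh(\log\alpha)}$. We also use it to determine the cost of moving a single vertex. After arbitrary preprocessing, the $\alpha$-approximate discrete decision problem takes $n^{\Theta(1/\log\alpha)}$ time in general metric spaces. Hence dynamic algorithms in this setting need an exponential trade-off between approximation factor and update time.
\end{abstract}

\section{Introduction}
The Fréchet distance compares two curves by the largest distance that occurs in their best simultaneous traversal. For curves with $n\ge m$ vertices, its continuous and its discrete version can be computed in $\tOh(nm)$ time~\cite{AG95,EM94}, where $\tOh$ hides polylogarithmic factors. Under the Orthogonal Vectors Hypothesis (OVH), this cannot be improved by a polynomial factor~\cite{Bri14}. For $n=m$, the same holds for every approximation factor below~$3$~\cite{BOS19}. Blank~\cite{Bla26} extended this hardness to the imbalanced case in the $L_\infty$-plane, and gave a $(3+\eps)$-approximation in $\tOh(n+m^2)$ time.

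All these lower bounds stop at~$3$, and the reason is the triangle inequality. The reductions skip unwanted gadgets while the other curve waits. The skipped gadgets then lie in one ball of radius~$1$, so a point within distance~$1$ of one of them is within distance~$3$ of all of them. This paper studies which obstacles remain once the factor~$3$ is allowed. In particular, can the term $m^2$ be lowered without increasing the factor or the dependence on~$n$?

\subparagraph*{Related Work.}
Cheng, Huang, and Zhang~\cite{CHZ25} obtained the factor $7+\eps$ in strongly subquadratic time, and Liu and Wang~\cite{LW26} obtained $5+\eps$. Van der Horst and Ophelders~\cite{HO26} gave a $3$-approximate decider with running time $\tOh(nm^{2/3})$. Like Blank's decider, it applies in general metric spaces and needs no coordinates. Larger constants allow smaller exponents. Katz~\cite{Kat26} reaches $\tOh(n^{3/2+\gamma})$ time with the factor $2^{\Oh(1/\gamma)}$ for the discrete distance. Huang, Wang, and Zhang~\cite{HWZ26} reach $\Oh(n^{1+\gamma})$ time in fixed dimension with a roughly doubly exponential factor.

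The usual way to handle imbalance is to simplify the long curve first. This turns a factor $\alpha$ into $2\alpha+1$, and it gives the factor~$7$ in $\tOh(n+m^{5/3})$ time~\cite{HO26}. For the continuous distance in 1D, Blank and Driemel~\cite{BD24} achieve $\tOh(n+m^2)$ time without any loss.

\begin{table}
\caption{Bounds for the approximate decision problem in the imbalanced case.}\label{tab:results}
\centering
\begin{tabular}{|llll|}
\hline
Time & Factor & Setting & Reference\\
\hline\hline
\multicolumn{4}{|c|}{Upper Bounds}\\
\hline
$\Oh(n+m^2)$ & $3$ & metric spaces & \cite{Bla26}\\
$\tOh(nm^{2/3})$ & $3$ & metric spaces & \cite{HO26}\\
$\tOh(n+m^{5/3})$ & $7$ & metric spaces & \cite{HO26}\\
$\tOh(n+m^{5/3})$ & $5+\eps$ & $\R^d$, discrete & \Cref{cor:five}\\
\hline\hline
\multicolumn{4}{|c|}{Lower Bounds}\\
\hline
$\nexists~\Oh((nm)^{1-\gamma})$ & $3-\eps$ & $L_\infty$-plane, under OVH & \cite{Bla26}\\
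$\Omega(n\,(m/\sqrt n)^{1/4})$ & $5-\eps$ & metric spaces, unconditional & \Cref{thm:lower}\\
\hline
\end{tabular}
\end{table}

\subparagraph*{Our Results.}
We show that an algorithm with a factor below~$5$ that sees the curves only through distance or free space queries needs $\Omega(n\,(m/\sqrt n)^{1/4})$ of them. Such an algorithm cannot run in $\tOh(n+m^{2-\gamma})$ time for any $\gamma>0$. For every factor in $[3,5)$ and $m=n^{\beta}$, near-linear time decision is therefore possible in this model if and only if $\beta\le1/2$. This is exactly the range covered by Blank's decider.

The main tool is a selection gadget in which no curve waits at a single point while the unwanted options pass. Its size grows by a factor of about $D$ each time the gap doubles. As a second application, we prove that a data structure with factor $\alpha$ needs $n^{\Omega(1/\log\alpha)}$ queries to handle the movement of one vertex. We match this bound for the discrete decision problem with one movable vertex. The upper bound follows from a structural lemma: similar prefixes of a curve have few mutually distant continuations.

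On the positive side, we reduce the imbalanced case to the balanced case in fixed dimension with the factor $\alpha+2+\eps$ in place of $2\alpha+1$. The idea of simplifying both curves by a map that does not increase distances comes from the truncated smoothing of van der Horst, van Kreveld, Ophelders, and Speckmann~\cite{HKOS23,HKOS24}. The map we use is the classical play operator of hysteresis theory~\cite{KP89}. \Cref{tab:results} lists the bounds for the imbalanced case.

Our two results at the factor~$5$ concern different models, so together they do not determine a threshold in either one. The algorithm reads coordinates and handles only the discrete distance, whereas the lower bound needs unbounded dimension. In general metric spaces, the best factor achievable in $\tOh(n+m^{2-\gamma})$ time for some $\gamma>0$ lies between $5$ and~$7$. We leave its exact value open.

\section{Preliminaries}
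Write $[n]=\{1,\dots,n\}$. A curve $P=\langle P(1),\dots,P(n)\rangle$ in a normed space interpolates linearly between its vertices. We denote its subcurves by $P[s,t]$, and the concatenation of two vertex sequences by $P\circ Q$.

Let $Q$ have $m$ vertices. A \emph{discrete matching} is a sequence of index pairs from $(1,1)$ to $(n,m)$ in which every step increases one or both indices by one. A \emph{continuous matching} is a path from $(1,1)$ to $(n,m)$ in $[1,n]\times[1,m]$ that is non-decreasing in both coordinates. The cost of a matching is the largest value of $\|P(x)-Q(y)\|$ over its pairs. The minimum costs are the \emph{discrete Fréchet distance} $\ddF(P,Q)$ and the \emph{continuous Fréchet distance} $\dF(P,Q)$. The former is defined in every metric space. Both satisfy the triangle inequality.

\begin{observation}\label{obs:basic}
It holds that $\dF(P,Q)\le\ddF(P,Q)$ and
\[\ddF(P_1\circ P_2,Q_1\circ Q_2)\le\max\{\ddF(P_1,Q_1),\ddF(P_2,Q_2)\}.\]
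\end{observation}

Given $\delta$, an \emph{$\alpha$-approximate decider} correctly reports either that the distance is at most $\alpha\delta$ (it \emph{accepts}) or that it exceeds $\delta$ (it \emph{rejects}).

In our lower bounds, the curves lie in a normed space unknown to the algorithm. A \emph{query} names four vertices $v_1,\dots,v_4$ of the two curves and returns the whole function $(\mu_1,\dots,\mu_4)\mapsto\|\sum_i\mu_iv_i\|$. All other computation is free. One query thus provides the distance between two vertices, or the free space of two edges at every threshold. The deciders of~\cite{Bla26,HO26} work in this model. Randomized algorithms must be correct with probability at least $2/3$ on every input.

\section{Approximation Lower Bound for the Imbalanced Case}
We construct one curve $A$ with $\Theta(M^2)$ vertices and $D$ curves $B_1,\dots,B_D$ with $\Theta(M)$ vertices each. Comparing $A$ with $B_r$ will cost $\Omega(M^2)$ queries, separately for every~$r$. We then join these curves so that a matching must select one $B_r$ and match it to~$A$. We begin with the combinatorics of the selection.

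\subparagraph*{Selecting one of \boldmath$D$ options.}
A \emph{letter} is a pair $(r,\lambda)$ with a \emph{color} $r\in[D]$ and a \emph{weight} $\lambda\in[0,1]$. It will stand for a copy of $B_r$ that shrinks to a point as $\lambda$ tends to~$0$. A \emph{word} is a finite sequence of letters. Two words are \emph{$\rho$-close} if letters of weight~$0$ can be inserted into them so that their color sequences agree and their weights differ by at most $\rho$ at every position.

Closeness is preserved under concatenation. If $W$ and $W'$ are $\rho$-close, then averaging the aligned weights gives a \emph{midpoint}. This is a word of length at most $|W|+|W'|$ that is $\rho/2$-close to both.

\begin{lemma}\label{lem:words}
For all $D\ge1$ and $k\ge0$ there are words $Z,U,V$ of total length at most $D(5\cdot2^kD)^k$ with the following property. For every $r\in[D]$ we can write $Z=Z_r^-\,(r,1)\,Z_r^+$, where $Z_r^-$ is $2^{-k}$-close to $U$ and $Z_r^+$ is $2^{-k}$-close to $V$.
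\end{lemma}
\begin{proof}
For $k=0$, let $Z=(1,1)\cdots(D,1)$ and let $U$ and $V$ be empty. Now let $Z,U,V$ be words for $k$ with total length $\ell$, and put $N=2^{k+1}$. Let $U_r$ be a midpoint of $Z_r^-$ and $U$, and let $V_r$ be a midpoint of $Z_r^+$ and $V$. Then $Y_r=U_r\,(r,1)\,V_r$ is $1/N$-close to~$Z$.

Write $\lambda Z$ for the word $Z$ with all weights multiplied by~$\lambda$. Let
\[H=\left(\tfrac1NZ\right)^D\left(\tfrac2NZ\right)^D\cdots\left(\tfrac NNZ\right)^D,\]
and let $\overline H$ consist of the same $ND$ factors in the opposite order. Define
\[Z'=H\,Y_1\cdots Y_D\,\overline H,\qquad U'=H\,U,\qquad V'=V\,\overline H.\]

We claim that $HY_1\cdots Y_i$ is $1/N$-close to $H$ for $0\le i\le D$. The former word has $ND+i$ factors. Align its $h$-th factor with the $(h-i)$-th factor of $H$, or with the empty word if $h\le i$.
\begin{itemize}
\item For $h\le i$, all weights of the factor are at most $1/N$.
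\item For $i<h\le ND$, the aligned factors are copies of $Z$ whose scales differ by at most $1/N$.
\item For $h>ND$, some $Y_r$ is aligned with $Z$.
\end{itemize}
This proves the claim.

The part of $Z'$ before the middle letter $(r,1)$ of $Y_r$ is $HY_1\cdots Y_{r-1}U_r$, which is therefore $1/N$-close to $U'$. By symmetry, the part after this letter is $1/N$-close to~$V'$. Since $|Y_r|\le\ell$, the new total length is at most $(4ND+D+1)\ell\le5ND\ell$. The length bound follows by induction.
\end{proof}

\subparagraph*{The curves \boldmath$A$ and $B_r$.}
The vertices of $A$ are called \emph{left points}, and those of the curves $B_r$ are called \emph{right points}. For $u\in[M]$ and $r\in[D]$, they are
\begin{align*}
\text{left:}\quad&\sigma,\ \sigma',\ \hat c,\ \hat y,\ \hat a_u,\ p_{u,1},\dots,p_{u,6M+1},\\
\text{right:}\quad&s,\ s',\ c,\ y,\ a_u,\ q_{r,1},\dots,q_{r,5M}.
\end{align*}
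The point $p_{u,i}$ is \emph{inner} if $2M<i\le4M$, and $q_{r,j}$ is \emph{inner} if $2M<j\le3M$. The other points $p_{u,i}$ and $q_{r,j}$ are \emph{outer}. \emph{Class $u$} consists of $\hat a_u$ and the inner points $p_{u,i}$. A left point that belongs to no class is a \emph{blocker}. Define
\begin{align*}
K&=\langle\hat c\rangle\circ\bigcirc_{u=1}^M\langle\hat y,\hat a_u,\hat y,\hat c\rangle,&
L&=\langle c\rangle\circ\bigcirc_{u=1}^M\langle y,a_u,y,c\rangle,\\
X_u&=\langle p_{u,1},\dots,p_{u,6M+1}\rangle,&
C_r&=\langle y,q_{r,1},\dots,q_{r,5M},y\rangle,\\
A&=\langle\sigma\rangle\circ K\circ\bigcirc_{u=1}^M(X_u\circ K)\circ\langle\sigma'\rangle,&
B_r&=\langle s\rangle\circ L\circ C_r\circ L\circ\langle s'\rangle.
\end{align*}

\subparagraph*{The distances.}
The distances depend on a hidden \emph{configuration}. Every pair $(u,r)\in[M]\times[D]$ is either \emph{closed} or \emph{open}, and at most one pair is open. A closed pair has an \emph{obstacle}, which is one of the $M$ inner points $q_{r,j}$. An open pair has a \emph{shift} $h\in[M]$ and no obstacle.

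A left point and a right point have distance~$1$, and are called \emph{neighbors}, in these cases:
\begin{itemize}
\item $\sigma$ and $s$, as well as $\sigma'$ and $s'$;
\item $\hat x$ and $x$, as well as $\hat x$ and $c$, for every $x\in\{c,y,a_1,\dots,a_M\}$;
\item an inner point $p_{u,i}$ and $a_u$, as well as an outer point $p_{u,i}$ and $y$;
\item $p_{u,h+j}$ and $q_{r,j}$ for every $j\in[5M]$, if $(u,r)$ is open with shift $h$.
\end{itemize}
They have distance~$5$ in these cases:
\begin{itemize}
\item $\sigma$ and any right point but $s$, as well as $\sigma'$ and any right point but $s'$;
\item a blocker and an inner point $q_{r,j}$;
\item a point of class $u$ and the obstacle of a closed pair $(u,r)$.
\end{itemize}
Otherwise they have distance~$3$. The two lists are disjoint, because $p_{u,h+j}$ is inner whenever $q_{r,j}$ is inner.

Two distinct points on the same side have distance~$2$ if they have a common neighbor. In addition, $y$ has distance~$2$ to every outer point $q_{r,j}$, and $a_u$ has distance~$2$ to every $q_{r,j}$ that is not the obstacle of $(u,r)$. All other distinct points on the same side have distance~$4$. We denote these distances by~$\Delta$.

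A \emph{probe} asks whether a given pair $(u,r)$ has a given obstacle, or whether it has a given shift.

\begin{lemma}\label{lem:metric}
For every configuration, $\Delta$ is a metric. Each of its values is determined by at most two probes.
\end{lemma}
\begin{proof}
Distances are odd between the sides and even within a side. So the triangle inequality can fail only as $4>1+1$ or as $5>1+2$. The first is excluded by the rule on common neighbors. For the second, consider two points at distance~$5$. We must show that no neighbor of one has distance~$2$ to the other.

The points $\sigma$ and $s$ are neighbors only of each other, and neither has distance~$2$ to any point. This settles the pairs containing $\sigma$, and likewise those containing~$\sigma'$. Every remaining pair consists of a left point $x$ and an inner point $q=q_{r,j}$.
\begin{itemize}
\item A point at distance~$2$ from $q$ is some $a_u$ such that $q$ is not the obstacle of $(u,r)$. The neighbors of $a_u$ form class $u$. None of them has distance~$5$ to $q$, so $x$ is not among them.
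\item The point $q$ has a neighbor only if some pair $(u,r)$ is open. This neighbor is an inner point $p_{u,i}$, and all points at distance~$2$ from it lie in class~$u$. Again none of them has distance~$5$ to~$q$.
\end{itemize}
Hence $\Delta$ is a metric.

An open pair $(u,r)$ creates common neighbors only for pairs $\{y,q_{r,j}\}$ with $q_{r,j}$ outer and for pairs $\{a_u,q_{r,j}\}$. These have distance~$2$ anyway. So the only values that depend on the configuration are $\Delta(a_u,q_{r,j})$, $\Delta(\hat a_u,q_{r,j})$, and $\Delta(p_{u,i},q_{r,j})$. They are determined by whether $(u,r)$ has the obstacle $q_{r,j}$ and whether it has the shift $i-j$.
\end{proof}

To obtain polygonal curves, we use the standard transportation norm (see~\cite{Wea18}). Let $E$ be the vector space that has the left and right points as a basis, with
\[\Big\|\sum_x\mu_xx\Big\|=\max\Big\{\sum_x\mu_xf(x)\ \Big|\ f\text{ is $1$-Lipschitz for $\Delta$ and }|f|\le3\Big\}.\]

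\begin{observation}\label{obs:norm}
Every basis point $x$ has norm~$3$. Its distance to a convex combination $\sum_i\lambda_iz_i$ of basis points is $\sum_i\lambda_i\Delta(x,z_i)$. The norm of any vector depends only on the distances between the points in its support.
\end{observation}
The first two statements follow by taking $f=3$ and $f=\Delta(x,\cdot)-3$. The third holds because a $1$-Lipschitz function on a subset extends to the whole space~\cite{McS34} and can then be truncated to $[-3,3]$.

\subparagraph*{The curves \boldmath$P$ and $Q$.}
We work in $E\times\R$ with the maximum of the two norms, and call the last coordinate the \emph{height}. For $\lambda\in[0,1]$, put $\varphi=\min\{1,8\lambda/3\}$ and $\psi=\min\{5,8(1-\lambda)\}$. For a curve $C=\langle x_1,\dots,x_\ell\rangle$ of basis points, define
\[\lift_\lambda(C)=\langle(\varphi x_1,5),(\varphi x_1,\psi),\dots,(\varphi x_\ell,\psi),(\varphi x_\ell,5)\rangle.\]
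Let $o=(0,5)$. The word $W=(r_1,\lambda_1)\cdots(r_w,\lambda_w)$ is realized by
\[\crv(W)=\langle o\rangle\circ\bigcirc_{i=1}^w\big(\lift_{\lambda_i}(B_{r_i})\circ\langle o\rangle\big).\]
A letter of weight~$0$ only repeats the vertex $o$, and changing a weight by at most $1/8$ moves every vertex by at most~$1$. Hence $1/8$-close words give curves with discrete Fréchet distance at most~$1$. Take $Z,U,V$ from \Cref{lem:words} with $k=3$, and set
\[P=\crv(U)\circ\lift_1(A)\circ\crv(V),\qquad Q=\crv(Z).\]
Then $Q$ has $\Oh(D^4M)$ vertices and $P$ has $\Oh(M^2+D^4M)$ vertices.

\begin{lemma}\label{lem:yes}
If some pair $(u,r)$ is open, then $\ddF(P,Q)\le1$.
\end{lemma}
\begin{proof}
We have $Q=\crv(Z_r^-)\circ\lift_1(B_r)\circ\crv(Z_r^+)$. By \Cref{obs:basic}, it suffices to show $\ddF(A,B_r)\le1$.

Every vertex of $K$ is a neighbor of $c$ and of the corresponding vertex of $L$. So $K$ can be matched at cost~$1$ to any subcurve of $L$ that starts and ends at~$c$, including a single vertex~$c$. Further, $X_v$ can be matched at cost~$1$ to $\langle y,a_v,y\rangle$ for every~$v$. Finally, $X_u$ can be matched at cost~$1$ to $C_r$. For this, match $p_{u,h+j}$ to $q_{r,j}$, where $h$ is the shift. The vertices of $X_u$ before and after these are outer, and we match them to the two copies of~$y$.

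Now concatenate the following matchings:
\begin{itemize}
\item $\sigma$ to $s$;
\item for each $v<u$, a copy of $K$ to $c$ and then $X_v$ to $\langle y,a_v,y\rangle$, in the first copy of $L$;
\item the copy of $K$ before $X_u$ to the rest of the first copy of $L$;
\item $X_u$ to $C_r$;
\item the copy of $K$ after $X_u$ to the second copy of $L$, up to its $(u+1)$-th occurrence of $c$;
\item for each $v>u$, the curve $X_v$ to $\langle y,a_v,y\rangle$ and then a copy of $K$ to $c$;
\item $\sigma'$ to $s'$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:no}
If all pairs are closed, then $\dF(P,Q)\ge5$.
\end{lemma}
\begin{proof}
Suppose that a continuous matching has cost less than~$5$. The subcurve $A\times\{0\}$ of $P$ is matched to a subcurve of $Q$ that stays below height~$5$. This subcurve lies in a single curve $\lift_\lambda(B_r)$ with $\psi<5$, so that $\lambda>3/8$ and $\varphi=1$. Dropping the height gives a subcurve $B'$ of $B_r$ with $\dF(A,B')<5$.

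By \Cref{obs:norm}, only the first edge of $B_r$ has points closer than~$5$ to $\sigma$, and only the last edge has points closer than~$5$ to~$\sigma'$. Hence $B'$ contains $I=\langle q_{r,2M+1},\dots,q_{r,3M}\rangle$. Let $A'$ be a subcurve of $A$ matched to~$I$.

Every blocker has distance~$5$ to all points of $I$, so $A'$ lies between two consecutive blockers on~$A$. The vertices between these blockers, if there are any, belong to a single class~$u$. If there are none, choose $u$ arbitrarily. The obstacle of $(u,r)$ has distance~$5$ to both blockers and to all of class~$u$. By \Cref{obs:norm}, it has distance~$5$ to every point of $A'$. Since it lies on $I$, this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\sqrt n\le m\le n$. Every randomized algorithm that distinguishes $\ddF(P,Q)\le1$ from $\dF(P,Q)\ge5$ for curves with $n$ and $m$ vertices makes $\Omega(n\,(m/\sqrt n)^{1/4})$ queries. In particular, this holds for approximating the discrete or the continuous Fréchet distance within any factor below~$5$.
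\end{theorem}
\begin{proof}
Let $D=\lfloor(m/\sqrt n)^{1/4}\rfloor$, and let $M$ be a sufficiently small constant multiple of $\sqrt n$. Then $P$ and $Q$ have at most $n$ and $m$ vertices, and we pad them by repeating their last vertex. Consider an algorithm that makes at most $T$ queries. By \Cref{obs:norm}, a query depends on at most six values of~$\Delta$. By \Cref{lem:metric}, we can simulate the algorithm with $12T$ probes.

Draw a first configuration by closing all pairs and choosing their obstacles independently and uniformly. Obtain a second one from it by opening a uniformly random pair $(u,r)$ with a uniformly random shift~$h$. Run the algorithm on both with the same random bits. By \Cref{lem:yes,lem:no}, the outputs differ with probability at least $1/3$. They can differ only if the first run probes the shift $h$ of $(u,r)$ or finds the obstacle of $(u,r)$.

The first run is independent of $(u,r,h)$, so the former event has probability at most $12T/(DM^2)$. For the latter event, fix a pair, the random bits, and the obstacles of all other pairs. The obstacle probes for this pair then follow a fixed order until one succeeds. Thus one of the first $M/4$ of them succeeds with probability at most $1/4$. Moreover, at most $48T/M$ of the $DM$ pairs receive more than $M/4$ probes. Altogether,
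\[\frac13\le\frac{12T}{DM^2}+\frac14+\frac{48T}{DM^2},\]
and so $T\ge DM^2/720$.
\end{proof}

Taking $m=n^{1/(2-\gamma)}$ gives a lower bound of $\Omega(n^{1+\gamma/16})$, and hence the following.

\begin{corollary}
For no $\gamma\in(0,1)$ can the discrete or the continuous Fréchet distance be approximated within a factor below~$5$ using $n^{1+o(1)}+\Oh(m^{2-\gamma})$ queries.
\end{corollary}

\section{Tight Bounds for Moving a Single Vertex}
Let $P=P_1\circ\langle p\rangle\circ P_2$ and $Q$ have at most $n$ vertices each. In the \emph{moving vertex problem}, we may preprocess $P_1$, $P_2$, $Q$, and a threshold~$\delta$ without restriction. Afterwards the position of $p$ is set, and we must solve the approximate decision problem for $P$ and~$Q$. The point $p$ is accessible only through queries.

\begin{theorem}\label{thm:dynLower}
Let $\alpha\ge2$ and $D=\lfloor n^{1/(\log_2\alpha+2)}/(10\alpha)\rfloor$. In the moving vertex problem, every randomized data structure that distinguishes $\ddF(P,Q)\le1$ from $\dF(P,Q)\ge\alpha$ makes at least $D/9$ queries after $p$ is set.
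\end{theorem}
\begin{proof}
Assume $D\ge1$, and take $Z,U,V$ from \Cref{lem:words} with $k=\lceil\log_2\alpha\rceil$. We work in $(\R^{D+1},L_\infty)$ with unit vectors $e_1,\dots,e_{D+1}$. Realize a word by starting with $\langle0\rangle$ and appending $\langle\lambda\alpha e_r,0\rangle$ for each letter $(r,\lambda)$. Then $2^{-k}$-close words give curves with discrete Fréchet distance at most~$1$. Let $P_1,P_2,Q$ realize $U,V,Z$. Each of $P$ and $Q$ has at most $2D(10\alpha D)^k+3\le(10\alpha D)^{k+1}\le n$ vertices.

Set $p=\alpha e_j$. If $j\le D$, then $\ddF(P,Q)\le1$ by \Cref{lem:words}. If $j=D+1$, then $p$ has distance $\alpha$ to every point of~$Q$. A query distinguishes $j=D+1$ from $j=r$ only if it names $p$ and a vertex of color $r$, and it can do so for at most three colors. A run with $T$ queries on $j=D+1$ therefore differs from the run on a uniformly random $j\in[D]$ with probability at most $3T/D$. This probability must be at least $1/3$.
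\end{proof}

Every dynamic data structure that supports moving vertices solves this problem. So in the query model, time $\Oh(n^{1/t})$ per operation forces a factor of $2^{\Omega(t)}$. Polylogarithmic time is impossible even for the factor $2^{\sqrt{\log_2n}/2}$.

For the matching upper bound, we show that similar prefixes have few distant continuations.

\begin{lemma}\label{lem:continuations}
Let $Q$ be a curve with at most $n$ vertices in a metric space, and let $t\ge1$ be an integer. Let $j_1<\dots<j_R$ be indices such that the prefixes $Q[1,j_a]$ have pairwise discrete Fréchet distance at most~$\rho$, and the vertices $Q(j_a+1)$ have pairwise distance greater than $2\cdot5^t\rho$. Then $R\le6\cdot4^tn^{1/t}$.
\end{lemma}
\begin{proof}
Consider a matching of cost at most $\rho$ between two prefixes of $Q$, and an edge $(j,j+1)$ of one of them that is longer than $2\rho$. No vertex is matched to both of its endpoints, so the matching has a step from $(j,u)$ to $(j+1,u+1)$. We say that it \emph{transfers} $j$ to~$u$. Then $\ddF(Q[1,j],Q[1,u])\le\rho$, and $Q(u+1)$ is within distance $\rho$ of $Q(j+1)$. The edge at $u$ is shorter than the edge at $j$ by at most $2\rho$.

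We now describe one round. Suppose we have $R\ge6$ indices with \emph{span} $\ell=j_R-j_1$, whose prefixes are pairwise within $\rho$ and whose next vertices are pairwise more than $9\rho$ apart. The vertices $Q(j_a)$ are pairwise within $\rho$, so at most one edge $(j_a,j_a+1)$ has length at most $4\rho$. Call $a<R$ \emph{good} if its edge is longer than $4\rho$ and $j_{a+1}-j_a\le2\ell/(R-1)$. There are at least $(R-3)/2\ge R/4$ good indices.

For each good $a$, fix a matching $\mu_a$ of cost at most $\rho$ between $Q[1,j_{a+1}]$ and $Q[1,j_R]$. It transfers $j_a$ to some $u_a$, whose edge is longer than $2\rho$. Choose a good $a$ with the smallest~$u_a$. For every good $b$, the matching $\mu_a$ transfers $u_b$ back to an index $j_b'$. By monotonicity, $j_a\le j_b'<j_{a+1}$.

Each $j_b'$ arises from $j_b$ by two transfers. So the new prefixes are pairwise within $5\rho$, and the distances between the next vertices decrease by at most $4\rho$. In particular, the indices $j_b'$ are distinct. There are at least $R/4$ of them, and their span is at most $2\ell/(R-1)\le3\ell/R$.

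If $R<6\cdot4^t$, we are done. Otherwise, after $i$ rounds we have at least $R/4^i$ indices. Their prefixes are pairwise within $5^i\rho$, and their next vertices are more than $(2\cdot5^t-5^i)\rho$ apart. For $i<t$ this is at least $9\cdot5^i\rho$, so we can perform $t$ rounds. The final span is at least~$1$ and at most $n(3\cdot4^t/R)^t$, which gives $R\le3\cdot4^tn^{1/t}$.
\end{proof}

\begin{theorem}\label{thm:dynUpper}
For every integer $t\ge1$ and every metric space with constant-time distances, the moving vertex problem for the discrete Fréchet distance has a deterministic $(8\cdot5^t+3)$-approximate decider that takes $\Oh(4^tn^{1/t})$ time after $p$ is set.
\end{theorem}
\begin{proof}
Put $\beta=4\cdot5^t\delta$. Among the vertices $Q(j+1)$ with $\ddF(P_1,Q[1,j])\le\delta$, choose a maximal set $S$ with pairwise distances greater than~$\beta$. By \Cref{lem:continuations} with $\rho=2\delta$, it has $\Oh(4^tn^{1/t})$ elements. Add the last vertex of $P_1$ to $S$. If $P_1$ is empty, use $S=\{Q(1)\}$ instead. For every $z\in S$, precompute $d_z=\ddF(P_1\circ\langle z\rangle\circ P_2,Q)$.

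Suppose that $\ddF(P,Q)\le\delta$, and consider the first pair containing $p$ in an optimal matching. If the matching reaches it by a diagonal step, then $p$ is within $\delta$ of one of the vertices $Q(j+1)$ above. Otherwise $p$ is within $2\delta$ of the last vertex of $P_1$, or within $\delta$ of $Q(1)$ if $P_1$ is empty. In all cases, some $z\in S$ is within $\beta+\delta$ of~$p$.

We scan $S$ for such a point $z$ and reject if there is none. Otherwise $|d_z-\ddF(P,Q)|\le\beta+\delta$, so we may reject if $d_z>\beta+2\delta$. In the remaining case, $\ddF(P,Q)\le2\beta+3\delta$ and we accept.
\end{proof}

By \Cref{thm:dynLower,thm:dynUpper}, the discrete moving vertex problem takes $n^{\Theta(1/\log\alpha)}$ time for every sufficiently large constant~$\alpha$.

\section{\texorpdfstring{\boldmath$(5+\eps)$}{(5+eps)}-Approximation for the Discrete Fréchet Distance}
In this section, the dimension $d$, a norm on $\R^d$, and $\eps\in(0,1)$ are fixed. Simplifying only $P$ raises the threshold from $\delta$ to $2\delta$, and a subsequent $\alpha$-approximation multiplies this increase by~$\alpha$. We instead transform both curves in a way that keeps the threshold.

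The \emph{play operator}~\cite{KP89} maps a real sequence $x_1,\dots,x_n$ to the sequence
\[\bar x_1=x_1,\qquad\bar x_i=\med(x_i-\delta,\ \bar x_{i-1},\ x_i+\delta),\]
where $\med$ is the median. Thus $\bar x$ moves only as far as needed to satisfy $|\bar x_i-x_i|\le\delta$. Part~(a) of the next lemma is the classical Lipschitz property of this operator, stated for matchings.

\begin{lemma}\label{lem:play}
Let $x$ and $y$ be real sequences.
\begin{alphaenumerate}
\item If $|x_i-y_j|\le\rho$ for all pairs of a discrete matching, then $|\bar x_i-\bar y_j|\le\rho$ for all its pairs.
\item If $|x_i-a|\le\delta$ for $s\le i\le t$, then $\bar x_s,\dots,\bar x_t$ is monotone and $|\bar x_t-\bar x_s|\le2\delta$.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
For (a), let $(i,j)$ and $(i',j')$ be consecutive pairs. The identity $\bar x_{i'}=\med(x_{i'}-\delta,\bar x_i,x_{i'}+\delta)$ holds for $i'=i+1$ and also for $i'=i$. The same is true for~$y$. A median changes by at most $\rho$ if each of its arguments does, so (a) follows by induction.

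For (b), we have $|\bar x_s-a|\le2\delta$. For $s<i\le t$, the interval $[x_i-\delta,x_i+\delta]$ contains $a$. Hence $\bar x_i$ lies between $\bar x_{i-1}$ and~$a$.
\end{proof}

A sufficiently fine net of the dual unit ball gives a linear map $\Phi\colon\R^d\to\R^\kappa$, with constant $\kappa$, such that $\|\Phi z\|_\infty\le\|z\|\le(1+\eps)\|\Phi z\|_\infty$. Let $\bar P$ be obtained by applying the play operator to every coordinate of $\Phi P$. The \emph{sketch} $P'$ keeps the first vertex of $\bar P$, and then each vertex whose distance to the last kept vertex exceeds $\eps\delta$. All distances in $\R^\kappa$ are measured in~$L_\infty$. The sketch takes $\Oh(n)$ time to compute and does not depend on~$Q$. Define $\bar Q$ and $Q'$ in the same way.

\begin{lemma}\label{lem:sketch}
It holds that $\ddF(P,Q)\le(1+\eps)\big(\ddF(P',Q')+2(1+\eps)\delta\big)$. If $\ddF(P,Q)\le\delta$, then $\ddF(P',Q')\le(1+2\eps)\delta$ and $P'$ has at most $(1+2\kappa/\eps)m$ vertices.
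\end{lemma}
\begin{proof}
We have $\ddF(\Phi P,\bar P)\le\delta$ and $\ddF(\bar P,P')\le\eps\delta$, and likewise for~$Q$. The first statement follows from the triangle inequality and the choice of~$\Phi$.

Now fix a matching of cost at most $\delta$ between $P$ and~$Q$. Applying \Cref{lem:play}(a) to this matching in every coordinate gives $\ddF(\bar P,\bar Q)\le\delta$. Hence $\ddF(P',Q')\le(1+2\eps)\delta$.

Group the vertices of $P$ by their first partner in~$Q$. This gives at most $m$ groups of consecutive vertices, each within distance $\delta$ of one point. By \Cref{lem:play}(b), every coordinate of $\bar P$ travels a total distance of at most $2\delta$ within a group. Between two kept vertices, some coordinate travels more than $\eps\delta$. So each group contains at most $1+2\kappa/\eps$ kept vertices.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $\alpha\ge1$ be a constant. Suppose that for every fixed $\kappa$, the discrete Fréchet distance of curves with at most $m$ vertices in $(\R^\kappa,L_\infty)$ has an $\alpha$-approximate decider with running time $\Oh(T(m))$. Then the discrete Fréchet distance of curves with $n\ge m$ vertices in $\R^d$ can be $(\alpha+2+\eps)$-approximated in $\Oh\big((n+T(\Oh(m)))\log n\big)$ time.
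\end{theorem}
\begin{proof}
Given $\delta>0$, compute the two sketches. Reject if $P'$ exceeds the size in \Cref{lem:sketch}. Otherwise, run the given decider on $P'$ and $Q'$ with the threshold $(1+2\eps)\delta$. By \Cref{lem:sketch}, this is an $(\alpha+2+\Oh(\eps))$-approximate decider for $P$ and $Q$. It takes $\Oh(n+T(\Oh(m)))$ time.

The search for $\delta$ is standard. Let $\delta^*=\ddF(P,Q)$. We test whether $\delta^*=0$ by comparing the curves after deleting consecutive duplicate vertices. Otherwise $\delta^*$ is a positive distance between two vertices. A well-separated pair decomposition~\cite{CK95} yields, in $\Oh(n\log n)$ time, a sorted list of $\Oh(n)$ positive values, one of which lies in $[\delta^*,(1+\eps)\delta^*]$.

The decider accepts the largest value. By binary search, we find an accepted value $\delta$ that is the first in the list or whose predecessor is rejected. Every rejected value is less than $\delta^*$, so $\delta\le(1+\eps)\delta^*$. Since $\delta$ is accepted, $\delta^*\le(\alpha+2+\Oh(\eps))\delta$. Rescaling $\eps$ completes the proof.
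\end{proof}

The additive term~$2$ is optimal under OVH. A smaller term, applied with the exact algorithm ($\alpha=1$), would contradict Blank's lower bound in the $L_\infty$-plane~\cite{Bla26}.

Van der Horst and Ophelders~\cite{HO26} give a deterministic $3$-approximate decider for the discrete Fréchet distance in any metric space with constant-time distances. On curves with at most $m$ vertices, it takes $\tOh(m^{5/3})$ time. Inserting it into \Cref{thm:reduction} gives our last result.

\begin{corollary}\label{cor:five}
For every fixed norm on $\R^d$ and every fixed $\eps>0$, the discrete Fréchet distance of curves with $n\ge m$ vertices can be $(5+\eps)$-approximated deterministically in $\tOh(n+m^{5/3})$ time.
\end{corollary}

\end{document}
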